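\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Db{\mathbb{D}}
\def\Ac{\mathcal{A}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Sc{\mathcal{S}}
\def\Tc{\mathcal{T}}
\def\Wc{\mathcal{W}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\dist{\mathrm{dist}}
\def\sgn{\mathrm{sgn}}
\def\Var{\mathrm{Var}}

\title{On the Markov field property of super-Brownian motion\\ and other superdiffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
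We prove that super-Brownian motion is a Markov random field in space-time, in every dimension: its restrictions to an arbitrary space-time set and to the complement are conditionally independent given its germ along the boundary. The result extends to superprocesses over possibly degenerate diffusions, with a general class of branching mechanisms. The main step is to show that the conditional law of the genealogy inside a domain, given the whole population process, depends only on the population near that domain. We deduce the Markov field property for one-dimensional reaction-diffusion equations with branching noise.
\end{abstract}

\noindent{\bf MSC2020 subject classifications:} 60J68, 60G60, 60H15.

\section{Introduction}

Let $X$ be a super-Brownian motion in $\R^d$, that is, the measure-valued solution of
\begin{equation}\label{eq:sbm}
\partial_tX=\tfrac12\Delta X+\sqrt X\,\dot W\quad\mbox{on }[0,T]\times\R^d,\qquad X_0=\mu .
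\end{equation}
For $d=1$, $X$ has a density, which solves \eqref{eq:sbm} with a space-time white noise $\dot W$ \cite{KS,Rei}. For $d\ge2$, \eqref{eq:sbm} stands for a martingale problem. The process is Markov in time. Since every term of the equation is also local in space, one expects the Markov property of L\'evy and McKean \cite{McK,Roz}: for any set $A$ of space-time, the restrictions of $X$ to $A$ and to $A^c$ should be independent given $X$ in an infinitesimal neighborhood of $\partial A$.

For Gaussian fields, this property is characterized by the locality of the reproducing kernel Hilbert space \cite{Pit,Kun}, a criterion that applies to linear SPDEs, see e.g.\ \cite{BK,Roz}. Nualart and Pardoux \cite{NP} established it for one-dimensional heat equations with a nonlinear drift and additive white noise. Lacker, Ramanan and Wu \cite{LRW} obtained an analogue for diffusions on a graph that interact through their drifts. These nonlinear results use a change of measure towards a Gaussian or a product law, which is not available for \eqref{eq:sbm}.

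Two spatial Markov properties are known for super-Brownian motion itself. The special Markov property of Dynkin \cite{Dyn1} and Le Gall \cite{LG1} separates the individuals whose ancestral line has left a domain from those whose line has not. Both groups are present inside the domain, so this is not a statement on the restrictions of $X$. More recently, Le Gall \cite{LG2} showed that, for $d=1$, the total local time and its derivative form a Markov process in the space variable, see also \cite{LGP}. There, time is integrated out. As far as we know, the question for the space-time field has remained open, even for $d=1$ and a half-plane.

We answer it positively, for every $d$ and every set $A$ (Theorem \ref{thm:markov}). The spatial motion can be any diffusion with bounded coefficients, and the branching can have infinite variance.

The proof has two parts. If the genealogy in a strip around $\partial A$ is revealed, then the branching property and a finite speed estimate separate the two sides. The harder part is to remove this additional information, which in general cannot be recovered from $X$ \cite{BP}. Theorem \ref{thm:gen} does so: given $X$ near a domain, the genealogy in the domain is independent of the rest of $X$. We prove it by resampling the genealogy on short time steps, from local data only, along a fixed trajectory of $X$.

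As an application, we obtain the Markov field property for the equations
\begin{equation}\label{eq:kpp}
\partial_tu=\tfrac12\partial_x^2u+u\,\beta(t,x,u)+\sqrt u\,\dot W\quad\mbox{on }[0,T]\times\R .
\end{equation}
The case $\beta=\theta-u$ is the KPP equation of Mueller and Tribe \cite{MT}.

Section \ref{sec:main} contains the setting, an informal account of the argument and the statements. The proofs are in Section \ref{sec:proofs}.

We write $\la\nu,f\ra=\int f\,d\nu$, and $|\nu|$ for the total mass of $\nu$. The notation $\Ac_1\perp\Ac_2\mid\Tc$ means that the $\sigma$-fields $\Ac_1$ and $\Ac_2$ are conditionally independent given $\Tc$. By convention, $\sgn(0)=+1$.

\section{The Markov field property of superdiffusions}\label{sec:main}

\subsection{Notations and assumptions}

Fix $T>0$, $d\ge1$ and a finite measure $\mu$ on $\R^d$. We equip $\Sc:=[0,T]\times\R^d$ with the distance $|t-s|+|x-x'|$, and all topological notions are relative to $\Sc$. For $A\subset\Sc$, we denote by $A^\eps$ its open $\eps$-neighborhood and by $A_t$ its section at time $t$. We set $\Db:=\{kT2^{-n}:n\ge0,\ 0\le k\le2^n\}$.

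\paragraph{Spatial motion and branching mechanism.}

\begin{Assumption}\label{ass}
$\mathrm{(i)}$ $\xi$ is a conservative strong Markov process in $\R^d$, with continuous paths and Borel semigroup $(P_t)$. It solves the martingale problem for
$$L=\tfrac12\sum_{i,j}a_{ij}\partial_{ij}^2+\sum_ib_i\partial_i,$$
where $a$ and $b$ are bounded and Borel, and $a$ is nonnegative definite.

\noindent$\mathrm{(ii)}$ The branching mechanism is
$$\psi(z)=\alpha z+\gamma z^2+\int_0^\infty(e^{-z\theta}-1+z\theta)\,n(d\theta),$$
with $\alpha,\gamma\ge0$ and $\int(\theta\wedge\theta^2)\,n(d\theta)<\infty$. There exist $c>0$ and $p>1$ such that $\psi(z)\ge cz^p$ for $z\ge1$.
\end{Assumption}

The function $\psi$ is convex, nondecreasing and locally Lipschitz on $\R_+$, with $\psi(0)=0$.

\begin{Example}
$\mathrm{(i)}$ $L=\frac12\Delta$ and $\psi(z)=z^2/2$ give \eqref{eq:sbm}.

\noindent$\mathrm{(ii)}$ The stable mechanisms $\psi(z)=z^p$, $1<p<2$, are admissible.

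\noindent$\mathrm{(iii)}$ No ellipticity is required. One can take $L=\frac12\partial_{11}^2+b_2(x_1)\partial_2$ in $\R^2$, with $b_2$ bounded and Lipschitz.
\end{Example}

\paragraph{The superprocess and its history.}
Let $\Wc:=C([0,T];\R^d)$, $y^t:=y_{\cdot\wedge t}$ and $\Wc^t:=\{y:y=y^t\}$. Under $\Pi_{s,y}$, the path $\xi$ follows $y$ up to time $s$ and then continues as the diffusion. For a measure $\nu$ on $\Wc$, let $\pi\nu$ be its image under $y\mapsto y_T$. For a measure $m$ on $\R^d$, let $\iota m$ be the corresponding measure on constant paths.

We take from \cite{DP,Dyn2,Li} the existence of the historical superprocess. This is a right-continuous Markov process $(H,\P_{s,\nu})$, in which $H_t$ is a finite measure on $\Wc^t$, with the following properties.

\smallskip
\noindent(H1) For $s\le t_1<\dots<t_n\le T$ and bounded Borel $f_i\ge0$,
$$\E_{s,\nu}\Big[\exp\Big(-\sum_i\la H_{t_i},f_i\ra\Big)\Big]=e^{-\la\nu,v_s\ra},$$
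where $v$ is the unique bounded nonnegative solution of
\begin{equation}\label{eq:loglap}
v_u(y)+\Pi_{u,y}\Big[\int_u^{t_n}\psi(v_{u'}(\xi^{u'}))\,du'\Big]=\Pi_{u,y}\Big[\sum_{i:\,t_i\ge u}f_i(\xi^{t_i})\Big].
\end{equation}
For $n=1$, $t_1=t$ and $f_1=f$, we write $V_{s,t}f:=v_s$. Note that $0\le V_{s,t}f(y)\le\Pi_{s,y}[f(\xi^t)]$.

\smallskip
\noindent(H2) Let $B_1,B_2\subset\Wc^s$ be disjoint Borel sets. Given the past of $H$ up to time $s$, the restrictions of $(H_t)_{t\ge s}$ to $\{y:y^s\in B_i\}$, $i=1,2$, are independent historical processes started from $\1_{B_i}H_s$.

\smallskip
\noindent(H3) Under $\P_{s,\nu}$, $X_t:=\pi H_t$ is the $(\xi,\psi)$-superprocess started from $\pi\nu$. For $f\ge0$, one has $\E_{s,\nu}\la X_t,f\ra\le\la\pi\nu,P_{t-s}f\ra$.

\smallskip
We work under $\P:=\P_{0,\iota\mu}$. For a Borel set $A\subset\Sc$, we write $X_t|_A$ for the restriction of $X_t$ to $A_t$, and $H_t|_A$ for the restriction of $H_t$ to $\{y:y_t\in A_t\}$. The same notation is used for any measure attached to a given time.

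\paragraph{Local $\sigma$-fields.}
For an open set $D\subset\Sc$, let $\Fc(D)$ be generated by $(X_t|_D)_{t\le T}$ and the null sets. By right-continuity, the times $t\in\Db$ suffice. One has $\Fc(D\cup D')=\Fc(D)\vee\Fc(D')$. The germ $\sigma$-field of an arbitrary set $A\subset\Sc$ is
$$\Fc_+(A):=\bigcap_{\eps>0}\Fc(A^\eps).$$

For an open set $U\subset\Sc$ and $y\in\Wc$, define, with $\sup\emptyset=0$,
$$g_t(y):=\sup\{s\le t:(s,y_s)\notin U\},\qquad\Theta_t(y):=\big(g_t(y),\,y_{(\cdot\vee g_t(y))\wedge t}\big).$$
Thus $\Theta_t(y)$ is the ancestral line since its last entrance into $U$. The {\it genealogy in $U$} is the $\sigma$-field $\Gc(U)$ generated by the images of $H_t|_U$ under $\Theta_t$, for $t\le T$.

\subsection{Heuristic derivation by labelling and resampling}

This subsection is informal and is not used in the proofs.

Consider a vertical strip, and label the population $-$ or $+$ according to its side of the middle line. The two families evolve independently. Over a short time, with high probability, neither of them crosses the strip. If both families are observed in the strip, then the two sides therefore remain conditionally independent. We can relabel and repeat.

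But $X$ reveals only the sum of the two families, and conditioning on a sum usually destroys independence. We have to show that the way in which $X$ splits inside the strip carries no further information on the outside.

For this, we keep the trajectory of $X$ and draw a new genealogy for it. On each time step of length $\delta$, we use the conditional law given the data in a window $J$. The inside of $J$ then receives almost the correct law, but its correlation with the outside is altered. A crude bound on this error is $\sqrt\delta\times\sqrt\delta$, which is not enough for $T/\delta$ steps.

However, at the end of such a step, the population at a fixed distance from $J$ is almost independent of the population in $J$. Only a thin ring $R$ around $J$ contributes, and the error per step is of order $\sqrt\delta\times\sqrt{\delta\,X_t(R_t)}$. The total error vanishes if we first let $\delta\to0$ and then shrink the ring.

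\subsection{Main results}

\begin{Theorem}\label{thm:markov}
Let Assumption \ref{ass} hold.

\noindent$\mathrm{(i)}$ If $D_1,D_2\subset\Sc$ are open and $\dist(D_1^c,D_2^c)>0$, then
$$\Fc(D_1)\perp\Fc(D_2)\mid\Fc(D_1\cap D_2).$$

\noindent$\mathrm{(ii)}$ For every $A\subset\Sc$,
$$\Fc_+(A)\perp\Fc_+(A^c)\mid\Fc_+(\partial A).$$
\end{Theorem}

Letting $T\to\infty$ in (i), martingale convergence gives (i), and hence (ii), on $\R_+\times\R^d$. The main ingredient is the following result.

\begin{Theorem}\label{thm:gen}
Let Assumption \ref{ass} hold, let $U\subset\Sc$ be open and let $\eps>0$. For every bounded $\Gc(U)$-measurable $\Xi$, the variable $\E[\Xi\mid\Fc(\Sc)]$ is $\Fc(U^\eps)$-measurable. Equivalently,
$$\Gc(U)\perp\Fc(\Sc)\mid\Fc(U^\eps).$$
\end{Theorem}

\begin{Remark}
For super-Brownian motion, Barlow and Perkins \cite{BP} proved that $H$ is a function of $X$ when $d\ge5$, and outlined a proof that this fails when $d=1$. Theorem \ref{thm:gen} shows that the reconstruction is local whenever it is possible: in that case $\Gc(U)\subset\Fc_+(U)$.
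\end{Remark}

The Markov property is not restricted to models with independent families.

\begin{Theorem}\label{thm:kpp}
Let $d=1$ and let $\beta:\Sc\times\R_+\to\R$ be continuous. Let $u$ be a weak solution of \eqref{eq:kpp} with deterministic initial condition, which is a.s.\ nonnegative, continuous and compactly supported in $\Sc$. Then the conclusions of Theorem \ref{thm:markov} hold for $X_t(dx)=u(t,x)dx$.
\end{Theorem}

\begin{Remark}
The germ cannot be replaced by the values on the boundary. Consider \eqref{eq:sbm} on $\R_+\times\R$ with $\mu=\delta_{-1}+\delta_1$, and let $u$ be its density. The local time $\ell(x):=\int_0^\infty u(t,x)dt$ is $C^1$ away from the atoms of $\mu$ \cite{Sug}, so $\ell'(0)$ can be computed from either half-plane.

Suppose that the two half-planes were independent given $u(\cdot,0)$. Then $\ell'(0)$ would be a function of $u(\cdot,0)$, and the symmetry $x\mapsto-x$ would force $\ell'(0)=0$. The independent contributions of the two atoms to $\ell'(0)$ would then be constant. They would be zero, because each family can die out far from $0$. By infinite divisibility and scaling, the local time issued from $\delta_{-1}$ would have a zero derivative on $(-1,\infty)$. Having compact support, it would vanish there, which is false.
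\end{Remark}

\section{Proofs}\label{sec:proofs}

Assumption \ref{ass} is in force throughout.

\subsection{A priori estimates}

The first lemma is a finite speed estimate of the type found in \cite{Isc,DIP}. We prove it in our generality with the classical Keller--Osserman barrier.

\begin{Lemma}\label{lem:speed}
For every $r>0$, there is a constant $C_r$ with the following property. For all $0\le s<s+\delta\le T$, all finite measures $\nu$ on $\Wc^s$ and all countable sets $I\subset[s,s+\delta]$,
$$\P_{s,\nu}\Big[H_t\big(\{y:\sup_{s\le u\le t}|y_u-y_s|\ge r\}\big)>0\ \mbox{ for some }t\in I\Big]\le C_r|\nu|\,\delta^2 .$$
\end{Lemma}

\begin{proof}
We may assume that $I=\{t_1<\dots<t_n\}$. Let $\tau_\theta:=\inf\{u\ge s:|\xi_u-\xi_s|\ge\theta\}$. For $\lambda>0$, let $v$ solve \eqref{eq:loglap} with $f_i:=\lambda\1_{\{\tau_r\le t_i\}}$. The probability in the statement is the limit of $1-e^{-\la\nu,v_s\ra}$ as $\lambda\to\infty$. It thus suffices to prove that $v_s(y)\le C_r\delta^2$.

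Fix $y$, and work under $\Pi_{s,y}$ with the usual augmentation of the filtration of $\xi$. Let $(Y_u)_{s\le u\le t_n}$ be a right-continuous version of the conditional expectation at time $u$ of
$$\sum_if_i-\int_u^{t_n}\psi(v_{u'}(\xi^{u'}))\,du' .$$
By \eqref{eq:loglap} and the Markov property, $Y_u=v_u(\xi^u)+\sum_{t_i<u}f_i$ a.s.\ for each $u$, and the last sum vanishes on $\{u\le\tau_r\}$. Hence $0\le Y\le n\lambda$, the process $Y-\int_s^\cdot\psi(Y_u)du$ is a martingale up to $\tau_r\wedge t_n$, and $Y_{t_n}=0$ on $\{\tau_r>t_n\}$.

Set $k:=2/(p-1)$, $\phi(x):=r^2-|x-y_s|^2$ and $w:=\kappa\phi^{-k}$ on $\{\phi>0\}$. Then $|Lw|\le C\kappa\phi^{-k-2}$, where $C$ depends only on $r,d,k$ and the bounds on $a,b$. Since $kp=k+2$, we can fix $\kappa$, independently of $s,y,n,\lambda$, so that $w\ge1$ and $Lw\le cw^p\le\psi(w)$.

Choose $r'\in(r/2,r)$ such that $w\ge n\lambda$ on $\{|x-y_s|=r'\}$, and put $\tau:=\tau_{r'}\wedge t_n$. On $[s,\tau]$, let $\Delta:=Y-w(\xi)$, and write $\psi(Y_u)-\psi(w(\xi_u))=l_u\Delta_u$ with $l$ bounded and progressive. Then $\exp(-\int_s^\cdot l_udu)\,\Delta$ is a bounded submartingale on $[s,\tau]$. As $\Delta_\tau\le0$, we get $Y\le w(\xi)$ on $[s,\tau]$. Since $Y$ is a submartingale,
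$$v_s(y)\le\Pi_{s,y}\big[Y_{\tau_{r/2}\wedge t_n}\big]\le\kappa(3r^2/4)^{-k}\,\Pi_{s,y}\big[\tau_{r/2}\le s+\delta\big].$$
The coefficients being bounded, $\Pi_{s,y}[\sup_{s\le u\le s+\delta}|\xi_u-\xi_s|^4]\le C\delta^2$. Markov's inequality concludes the proof.
\end{proof}

The second estimate does not require second moments of $X$.

\begin{Lemma}\label{lem:var}
Let $\delta=t-s>0$, let $B\subset\R^d$ be Borel, and let $f$ be Borel with $0\le f(y)\le N\1_B(y_t)$. Then
$$\Var_{s,\nu}\big(e^{-\la H_t,f\ra}\big)\le\psi(2N)\,\delta\,\la\pi\nu,P_\delta\1_B\ra .$$
\end{Lemma}

\begin{proof}
Set $\bar f(y):=\Pi_{s,y}[f(\xi^t)]$. We have $V_{s,t}f\le\bar f$. Since $\psi(z)\le z\,\psi(2N)/(2N)$ on $[0,2N]$, \eqref{eq:loglap} and the Markov property give
$$V_{s,t}(2f)\ge2\bar f-\delta\,\psi(2N)N^{-1}\bar f .$$
The variance equals $e^{-\la\nu,V_{s,t}(2f)\ra}-e^{-2\la\nu,V_{s,t}f\ra}\ge0$. It is therefore at most
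$$\la\nu,2V_{s,t}f-V_{s,t}(2f)\ra\le\delta\,\psi(2N)N^{-1}\la\nu,\bar f\ra .\qedhere$$
\end{proof}

\subsection{Local resampling of the genealogy}\label{sec:resample}

Fix a nonempty open set $U\subset\Sc$ and $\eps>0$. Let $\rho:=\dist(\cdot,U)$, and consider the finite measure $\mathfrak m(dt,dx):=dt\,\mu P_t(dx)$ on $\Sc$. Choose $\rho_0\in(0,\eps/2)$ with $\mathfrak m(\{\rho=\rho_0\})=0$; this excludes only countably many values. Set
$$J:=\{\rho\le\rho_0\},\qquad O:=U^\eps=\{\rho<\eps\}.$$

We call a Borel function $f$ on $\Wc^t$ {\it local at time $t$} if $f(y)=f(y')$ whenever $\Theta_t(y)=\Theta_t(y')$. Functions of $y_t$ are local. If $f$ is local and $(t,y_t)\notin U$, then $f$ takes the same value at $y$ as at the constant path $y_t$.

\begin{Lemma}\label{lem:local}
If $f\ge0$ is bounded and local at time $t$, then $V_{s,t}f$ is local at time $s\le t$.
\end{Lemma}

\begin{proof}
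For $u\le u'$, $\Theta_{u'}(y)$ is determined by $\Theta_u(y)$ and the restriction of $y$ to $[u,u']$. Moreover, $\Theta_u(y)$ determines $y_u$. Thus $y\mapsto\Pi_{u,y}[\varphi(\xi^{u'})]$ is local at time $u$ whenever $\varphi$ is local at time $u'$. Replace $\psi$ by a Lipschitz function that agrees with it on $[0,\|f\|_\infty]$. The Picard iterates of \eqref{eq:loglap}, started from $0$, are then local at each time, and they converge to $V_{\cdot,t}f$.
\end{proof}

For $s<t$, let $K_{s,t}(\nu,m;d\eta)$ be the conditional law, under $\P_{s,\nu}$, of $H_t|_J$ given $X_t|_J=m$. It can be chosen jointly Borel in $(\nu,m)$, by disintegration of kernels \cite[Chapter 1]{Kal}. At every $(\nu,m)$ where it is not carried by $\{\eta:\pi\eta=m\}$, we replace it by the Dirac mass at $\iota m$. It remains a version of the conditional law.

The next lemma is the key estimate. Note that the kernel is evaluated at $\nu|_O$, while the process starts from $\nu$.

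\begin{Lemma}\label{lem:step}
Let $0<r\le\eps/4$ and $R:=\{\rho_0<\rho\le\rho_0+4r\}$. Let $0<\delta=t-s\le r\wedge C_r^{-1}$, and let $v$ be local at time $t$ with $0\le v\le N$. Then, for every finite measure $\nu$ on $\Wc^s$,
\begin{align*}
&\Big|\E_{s,\nu}\Big[e^{-\la H_t,v\ra}-\int e^{-\la\eta+\iota(X_t|_{J^c}),\,v\ra}K_{s,t}(\nu|_O,X_t|_J;d\eta)\Big]\Big|\\
&\qquad\le4C_r|\nu|\delta^2+(\psi(2N)+1)\,\delta\,\big(|\nu|\,\la\pi\nu,P_\delta\1_{R_t}\ra\big)^{1/2}.
\end{align*}
\end{Lemma}

\begin{proof}
Set $F:=\{\rho>\rho_0+4r\}$, so that $J,R,F$ form a partition of $\Sc$. Put $q:=C_r|\nu|\delta^2$ and $e_A(\zeta):=e^{-\la\zeta|_A,v\ra}$. For a finite measure $\zeta$ on $\Wc^t$, define
$$\Gamma(\zeta):=e_J(\zeta)-\int e^{-\la\eta,v\ra}K_{s,t}\big(\nu|_O,\pi(\zeta|_J);d\eta\big)\in[-1,1].$$
This depends only on $\zeta|_J$. Since $v$ is local and $J^c\cap U=\emptyset$, we have $\la\iota(X_t|_{J^c}),v\ra=\la H_t|_{J^c},v\ra$. The expectation to be estimated is therefore $\E_{s,\nu}[(\Gamma e_Re_F)(H_t)]$.

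\smallskip
\noindent(i) Under $\P_{s,\nu|_O}$, $\Gamma(H_t)$ is the difference between $e_J(H_t)$ and its conditional expectation given $X_t|_J$. By Lemma \ref{lem:var},
\begin{equation}\label{eq:centered}
\E_{s,\nu|_O}[\Gamma(H_t)]=0,\qquad\E_{s,\nu|_O}[\Gamma(H_t)^2]\le\psi(2N)\,\delta\,|\nu|.
\end{equation}

\noindent(ii) Let $\nu_1:=\nu|_{\{\rho\le\rho_0+2r\}}$. Under $\P_{s,\nu}$, write $H=H^1+H^2$, where $H^1$ consists of the descendants of $\nu_1$. By (H2), $H^1$ and $H^2$ are independent.

By Lemma \ref{lem:speed}, outside an event of probability at most $q$, $H_t$-a.e.\ path satisfies $|\rho(t,y_t)-\rho(s,y_s)|<2r$. In that case $H^2_t|_J=0$ and $H^1_t|_F=0$, so that
$$\Gamma(H_t)=\Gamma(H^1_t),\qquad e_F(H_t)=e_F(H^2_t).$$
Since $\rho_0+2r<\eps$, the same is true under $\P_{s,\nu|_O}$, and $H^1$ has the law $\P_{s,\nu_1}$ in both cases. Thus \eqref{eq:centered} gives $|\E[\Gamma(H^1_t)]|\le2q$, as well as
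\begin{equation}\label{eq:L2}
\E_{s,\nu}[\Gamma(H_t)^2]\le\psi(2N)\delta|\nu|+2q\le(\psi(2N)+2)\,\delta\,|\nu| .
\end{equation}
By independence,
\begin{equation}\label{eq:far}
\big|\E_{s,\nu}[(\Gamma e_F)(H_t)]\big|\le\big|\E[\Gamma(H^1_t)]\big|\,\E[e_F(H^2_t)]+2q\le4q .
\end{equation}

\noindent(iii) We add and subtract the mean of $e_R(H_t)$, and use that $0\le e_R,e_F\le1$:
$$\big|\E_{s,\nu}[(\Gamma e_Re_F)(H_t)]\big|\le\big|\E_{s,\nu}[(\Gamma e_F)(H_t)]\big|+\E_{s,\nu}[\Gamma(H_t)^2]^{1/2}\,\Var_{s,\nu}(e_R(H_t))^{1/2}.$$
The result follows from \eqref{eq:L2}, \eqref{eq:far} and Lemma \ref{lem:var} with $B=R_t$.
\end{proof}

We return to $\P$. Given a partition $0=t_0<\dots<t_n=T$, set $\widetilde H_0:=\iota\mu$ and
\begin{equation}\label{eq:Htilde}
\widetilde H_{t_{j+1}}:=\eta_{j+1}+\iota(X_{t_{j+1}}|_{J^c}),\qquad\eta_{j+1}\sim K_{t_j,t_{j+1}}\big(\widetilde H_{t_j}|_O,\,X_{t_{j+1}}|_J;\,\cdot\,\big).
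\end{equation}
The samples are produced from i.i.d.\ uniform variables $\omega_1,\dots,\omega_n$, independent of $H$. By construction, $\pi\widetilde H_{t_j}=X_{t_j}$. By induction,
\begin{equation}\label{eq:Htildelocal}
\widetilde H_{t_j}|_O\ \mbox{ is a Borel function of }(X_{t_i}|_O,\omega_i)_{1\le i\le j}.
\end{equation}

\begin{Proposition}\label{prop:lind}
Let $I\subset[0,T]$ be finite. For $t\in I$, let $f_t\ge0$ be bounded and local at time $t$. Along any sequence of partitions that contain $I$ and whose mesh tends to $0$,
$$\E\Big[\exp\Big(-\sum_{t\in I}\la\widetilde H_t,f_t\ra\Big)\Big]\longrightarrow\E\Big[\exp\Big(-\sum_{t\in I}\la H_t,f_t\ra\Big)\Big].$$
\end{Proposition}

\begin{proof}
We use Lindeberg's telescoping argument. Set $f_t:=0$ for $t\notin I$, and fix $N>\sum_{t\in I}\|f_t\|_\infty$. Define
$$v_n:=f_{t_n},\qquad v_j:=f_{t_j}+V_{t_j,t_{j+1}}v_{j+1}.$$
Then $0\le v_j\le N$, and $v_j$ is local at time $t_j$ by Lemma \ref{lem:local}. Let
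$$G_j:=\exp\Big(-\sum_{i<j}\la\widetilde H_{t_i},f_{t_i}\ra-\la\widetilde H_{t_j},v_j\ra\Big).$$
The two expectations in the statement are $\E[G_n]$ and $G_0$, respectively.

Condition on $(X_{t_i},\omega_i)_{1\le i\le j}$. By (H3), the conditional law of $X_{t_{j+1}}$ is its law under $\P_{t_j,\nu}$ with $\nu=\widetilde H_{t_j}$, because $\pi\nu=X_{t_j}$. Fix $r\in(0,\eps/4]$ and write $\delta_j:=t_{j+1}-t_j$. If the mesh is small enough, then the conditional expectation of $G_{j+1}-G_j$ is bounded in absolute value by the right-hand side in Lemma \ref{lem:step}, applied to this $\nu$ and to $v=v_{j+1}$. We sum over $j$, and use the Cauchy--Schwarz inequality and (H3):
$$|\E[G_n]-G_0|\le4C_r|\mu|T\max_j\delta_j+(\psi(2N)+1)\Big(|\mu|T\sum_j\delta_j\,\mu P_{t_{j+1}}(R_{t_{j+1}})\Big)^{1/2}.$$

The map $t\mapsto\mu P_t$ is weakly continuous. Hence the measure that puts $\delta_j\,\mu P_{t_{j+1}}$ on each slice $\{t_{j+1}\}\times\R^d$ converges weakly to $\mathfrak m$. By the portmanteau theorem,
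$$\limsup|\E[G_n]-G_0|\le(\psi(2N)+1)\big(|\mu|T\,\mathfrak m(\{\rho_0\le\rho\le\rho_0+4r\})\big)^{1/2}.$$
The construction \eqref{eq:Htilde} does not involve $r$. We let $r\to0$ and recall that $\mathfrak m(\{\rho=\rho_0\})=0$.
\end{proof}

\subsection{Conditional independence for a labelled population}\label{sec:label}

Fix a $1$-Lipschitz function $\varphi:\Sc\to\R$ and $r>0$. Set
$$D^-:=\{\varphi<5r\},\qquad D^+:=\{\varphi>-5r\},\qquad S:=D^-\cap D^+,\qquad U:=\{|\varphi|<4r\}.$$
Note that $U^r\subset S$. Let $h=T2^{-n}\le r$ and $I_k:=\Db\cap(kh,(k+1)h]$ for $0\le k<2^n$.

During the $k$-th time step, a path $y$ carries the label $\sigma_k(y):=\sgn\,\varphi(kh,y_{kh})$. We discard the paths that end a step too far on the wrong side. Those that remain at time $kh$ form the set
$$B_k:=\big\{y:\ \sigma_j(y)\,\varphi((j+1)h,y_{(j+1)h})>-2r\ \mbox{ for all }j<k\big\}.$$
Let $Z_0^\pm:=\1_{\{\sgn\,\varphi(0,\cdot)=\pm1\}}\mu$. For $t\in I_k$ and Borel $A\subset\R^d$, let
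$$Z_t^\pm(A):=H_t\big(\{y\in B_k:\ \sigma_k(y)=\pm1,\ \pm\varphi(t,y_t)>-2r,\ y_t\in A\}\big).$$
Finally, set $\widehat X:=Z^-+Z^+$ and $Z|_S:=(Z_t^-|_S,Z_t^+|_S)_{t\in\Db}$.

The following lemma is a form of the rectangle property of two-party communication protocols \cite[Chapter 1]{KN}, with $Z|_S$ in the role of the transcript.

\begin{Lemma}\label{lem:rect}
The families $(\widehat X_t|_{D^-})_{t\in\Db}$ and $(\widehat X_t|_{D^+})_{t\in\Db}$ are conditionally independent given $Z|_S$.
\end{Lemma}

\begin{proof}
Let $\Ac_k^\pm$ and $\Tc_k$ be generated by $Z^\pm$ and by $Z|_S$, respectively, at the times of $\Db\cap[0,kh]$. Since $Z^+$ is carried by $\{\varphi>-2r\}$, we have $\widehat X_t|_{D^-}=Z_t^-+Z_t^+|_S$, and symmetrically for $D^+$. Hence
\begin{equation}\label{eq:knows}
\widehat X_t|_{D^\pm}\ \mbox{ is }\Ac_k^\pm\vee\Tc_k\mbox{-measurable for }t\in\Db\cap[0,kh].
\end{equation}
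It suffices to show that $\Ac_k^-\perp\Ac_k^+\mid\Tc_k$ for every $k\le2^n$. This is trivial for $k=0$. Assume that it holds for some $k<2^n$.

Condition on the past of $H$ up to time $kh$. By (H2) and (H3), the two families $(Z_t^\pm)_{t\in I_k}$ are then deterministic restrictions of two independent superprocesses, started from $\1_{\{\sgn\,\varphi(kh,\cdot)=\pm1\}}\widehat X_{kh}$. By \eqref{eq:knows}, these initial measures are $\Ac_k^\pm\vee\Tc_k$-measurable.

Let $\Phi^\pm$ be bounded and $\Ac_{k+1}^\pm$-measurable, and let $\bar\Phi^\pm$ be its conditional expectation given that past. By the above, $\bar\Phi^\pm$ is $\Ac_k^\pm\vee\Tc_k$-measurable, and the conditional expectation of $\Phi^-\Phi^+$ is $\bar\Phi^-\bar\Phi^+$. The induction hypothesis gives
$$\E[\Phi^-\Phi^+\mid\Tc_k]=\E[\bar\Phi^-\bar\Phi^+\mid\Tc_k]=\E[\Phi^-\mid\Tc_k]\,\E[\Phi^+\mid\Tc_k].$$
Thus $\Ac_{k+1}^-\perp\Ac_{k+1}^+\mid\Tc_k$. Now $\Tc_{k+1}$ is obtained from $\Tc_k$ by adding a sub-$\sigma$-field of $\Ac_{k+1}^-$ and then one of $\Ac_{k+1}^+$. Each addition preserves the conditional independence.
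\end{proof}

\begin{Lemma}\label{lem:good}
There exist an event $\Omega_h$ with $\P[\Omega_h^c]\le C_{r/2}|\mu|Th$, and a $\Gc(U)\vee\Fc(S)$-measurable family $Y=(Y_t^-,Y_t^+)_{t\in\Db}$, such that, a.s.\ on $\Omega_h$,
$$\widehat X_t=X_t\ \mbox{ for all }t\in\Db,\qquad\mbox{and}\qquad Z|_S=Y .$$
\end{Lemma}

\begin{proof}
Let $\Omega_h$ be the event that, for all $k$ and all $t\in I_k$, $H_t$-a.e.\ path satisfies $\sup_{kh\le u\le t}|y_u-y_{kh}|<r/2$. The bound on $\P[\Omega_h^c]$ follows from Lemma \ref{lem:speed} and $\E|H_{kh}|\le|\mu|$. For such a path,
\begin{equation}\label{eq:osc}
|\varphi(u,y_u)-\varphi(u',y_{u'})|<2r\quad\mbox{for }u,u'\in[kh,t].
\end{equation}
In particular, $\sigma_k(y)\varphi(t,y_t)>-2r$. By (H2), a set of zero mass has no descendants. By induction on $k$, we get $H_t(B_k^c)=0$ and $\widehat X_t=X_t$ for $t\in I_k$, a.s.\ on $\Omega_h$.

Set $Y_0^\pm:=Z_0^\pm|_S$. For $t\in I_k$, let $Y_t^\pm$ be the sum of $X_t|_{\{2r\le\pm\varphi<5r\}}$ and of the measure
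$$A\mapsto H_t\big(\{y:\ y_t\in A,\ |\varphi(t,y_t)|<2r,\ g_t(y)\le kh,\ \sigma_k(y)=\pm1\}\big).$$
The first term is $\Fc(S)$-measurable. The second is $\Gc(U)$-measurable, because $\Theta_t(y)$ determines $y_{kh}$ when $g_t(y)\le kh$.

Consider a path that satisfies \eqref{eq:osc}. If $|\varphi(t,y_t)|\ge2r$, then $\sigma_k(y)=\sgn\,\varphi(t,y_t)$. If $|\varphi(t,y_t)|<2r$, then the path stays in $U$ during $[kh,t]$, so that $g_t(y)\le kh$. Hence $Z|_S=Y$ a.s.\ on $\Omega_h$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:markov}, \ref{thm:gen} and \ref{thm:kpp}}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
We may assume that $U\ne\emptyset$, and we use the notations of Section \ref{sec:resample}. By the functional monotone class theorem, it suffices to consider
$$\Xi=\exp\Big(-\sum_{t\in I}\la H_t|_U,\phi_t\circ\Theta_t\ra\Big),$$
with $I$ finite and $\phi_t\ge0$ bounded and Borel. Take nested partitions that contain $I$ and whose union contains $\Db$. For the $n$-th partition, define $\widetilde\Xi_n$ by the same formula with $\widetilde H$ in place of $H$. By \eqref{eq:Htildelocal}, the variable $\Xi_n:=\E[\widetilde\Xi_n\mid\Fc(\Sc)]$ is $\Fc(U^\eps)$-measurable.

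Let $\Lambda=\exp(-\sum_{t\in I'}\la X_t,\chi_t\ra)$, with $I'\subset\Db$ finite and $\chi_t\ge0$ bounded and Borel. Set $\phi_t=0$ for $t\notin I$ and $\chi_t=0$ for $t\notin I'$. The functions
$$f_t(y):=\1_U(t,y_t)\,\phi_t(\Theta_t(y))+\chi_t(y_t)$$
are local. Since $\pi\widetilde H_t=X_t$, Proposition \ref{prop:lind} yields
$$\E[\Xi_n\Lambda]=\E[\widetilde\Xi_n\Lambda]\longrightarrow\E[\Xi\Lambda].$$
Such variables $\Lambda$ span a dense subspace of $L^2(\Fc(\Sc))$, and $0\le\Xi_n\le1$. Hence $\Xi_n\to\E[\Xi\mid\Fc(\Sc)]$ weakly in $L^2$. The subspace $L^2(\Fc(U^\eps))$ is weakly closed, so it contains the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:markov}]
(i) We may assume that $D_1^c$ and $D_2^c$ are nonempty. We apply Section \ref{sec:label} with
$$10r:=\dist(D_1^c,D_2^c),\qquad\varphi:=\dist(\cdot,D_2^c)-5r .$$
Then $D^+=D_2$ and $D_2^c\subset D^-\subset D_1$. Let us first prove that
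\begin{equation}\label{eq:strip}
\Fc(D^-)\perp\Fc(D^+)\mid\Fc(S).
\end{equation}

Let $\Phi^\pm(X)$ be a Borel function of $(X_t|_{D^\pm})_{t\in\Db}$, with $|\Phi^\pm|\le1$. Since $\Fc(S)\subset\Fc(D^+)$, it suffices to show that $\E[\Phi^-(X)\Phi^+(X)]=0$ whenever $\E[\Phi^+(X)\mid\Fc(S)]=0$.

Write $\E[\Phi^-(\widehat X)\mid Z|_S]=\Psi(Z|_S)$, with $\Psi$ Borel and $|\Psi|\le1$. By Lemma \ref{lem:rect},
$$\E[\Phi^-(\widehat X)\Phi^+(\widehat X)]=\E[\Psi(Z|_S)\Phi^+(\widehat X)].$$
Lemma \ref{lem:good} then gives
$$\big|\E[\Phi^-(X)\Phi^+(X)]-\E[\Psi(Y)\Phi^+(X)]\big|\le4\,\P[\Omega_h^c]\le4C_{r/2}|\mu|Th .$$
The variable $\Psi(Y)$ is $\Gc(U)\vee\Fc(S)$-measurable, and $U^r\subset S$. By Theorem \ref{thm:gen} and a monotone class argument, $\E[\Psi(Y)\mid\Fc(\Sc)]$ is $\Fc(S)$-measurable. Hence $\E[\Psi(Y)\Phi^+(X)]=0$. Letting $h\to0$ proves \eqref{eq:strip}.

Since $S\subset D_1\cap D_2\subset D^+$, we can replace $\Fc(S)$ by $\Fc(D_1\cap D_2)$ in \eqref{eq:strip}. The claim follows, because $\Fc(D_1)=\Fc(D^-)\vee\Fc(D_1\cap D_2)$.

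\smallskip
\noindent(ii) The complements of $D_1:=A^\eps$ and $D_2:=(A^c)^\eps$ are at distance at least $\eps$. The balls of $\Sc$ are connected, so $D_1\cap D_2=(\partial A)^\eps$. Let $\Phi_1$ and $\Phi_2$ be bounded and measurable with respect to $\Fc_+(A)$ and $\Fc_+(A^c)$, respectively. By (i), the conditional expectation of $\Phi_1\Phi_2$ given $\Fc((\partial A)^\eps)$ factorizes. We let $\eps\downarrow0$ and use backward martingale convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kpp}]
We factorize a Girsanov density, as is done in \cite{NP,LRW} with other reference laws. Let $\mathbb Q$ be the law of the solution. Let $\P$ be the law of the super-Brownian motion with the same initial condition, and $M$ its martingale measure. Write $\bar\beta(t,x):=\beta(t,x,u(t,x))$.

Dawson's Girsanov theorem \cite{Daw}, in the form of \cite[Theorem IV.1.6]{Per}, states that if $\int_\Sc\bar\beta^2u\,dtdx<\infty$ a.s.\ under both laws, then
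$$\frac{d\mathbb Q}{d\P}=\exp\Big(\int_\Sc\bar\beta\,dM-\frac12\int_\Sc\bar\beta^2u\,dtdx\Big).$$
The condition holds because $u$ is continuous and compactly supported under both laws.

Let $D_1,D_2$ be as in Theorem \ref{thm:markov}(i). Choose continuous $\chi_1,\chi_2\ge0$ with $\chi_1+\chi_2=1$, such that the support of $\chi_i$ is at positive distance from $D_i^c$. Then $d\mathbb Q/d\P=\Ec_1\Ec_2$, where
$$\Ec_i:=\exp\Big(\int_\Sc\chi_i\bar\beta\,dM-\frac12\int_\Sc\chi_i\bar\beta^2u\,dtdx\Big)>0 .$$

We check that $\Ec_i$ is $\Fc(D_i)$-measurable. If $f\in C_c^2(\R)$ and $[s,t]\times\mathrm{supp}f\subset D_i$, then
$$M_t(f)-M_s(f)=\la X_t-X_s,f\ra-\frac12\int_s^t\la X_{s'},f''\ra\,ds'$$
is $\Fc(D_i)$-measurable. Take time grids $(t_j)$, smooth partitions of unity $(f_l)$ of $\R$ and points $x_l\in\mathrm{supp}f_l$. The integrand $\chi_i\bar\beta$ is continuous and adapted. As the mesh and the diameters of the supports tend to $0$, the sums
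$$\sum_{j,l}(\chi_i\bar\beta)(t_j,x_l)\,\big(M_{t_{j+1}}(f_l)-M_{t_j}(f_l)\big)$$
therefore converge in probability to $\int\chi_i\bar\beta\,dM$. They are eventually $\Fc(D_i)$-measurable, which proves the claim.

Set $\Tc:=\Fc(D_1\cap D_2)$, and let $\Phi_i\ge0$ be bounded and $\Fc(D_i)$-measurable. Bayes' formula and Theorem \ref{thm:markov}(i) give
$$\E^{\mathbb Q}[\Phi_1\Phi_2\mid\Tc]=\frac{\E[\Ec_1\Phi_1\mid\Tc]}{\E[\Ec_1\mid\Tc]}\cdot\frac{\E[\Ec_2\Phi_2\mid\Tc]}{\E[\Ec_2\mid\Tc]} .$$
The denominators are positive, and they are a.s.\ finite because their product is $\E[\Ec_1\Ec_2\mid\Tc]$. Taking $\Phi_2=1$, and then $\Phi_1=1$, identifies the two factors as $\E^{\mathbb Q}[\Phi_i\mid\Tc]$. This proves (i) under $\mathbb Q$, and (ii) follows as before.
\end{proof}

\end{document}
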